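\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{seclemma}{Section Lemma}
\newtheorem*{margulis}{Margulis tubes}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hopf}{Hopf}
\title{Simplex straightening and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Guth proved two exponential estimates for a closed oriented 3-manifold
built from $N$ simplices. Its maps to a genus 2 surface have Hopf
invariant at most $C^N$, and the closed oriented hyperbolic 3-manifolds
to which it maps with non-zero degree have injectivity radius at least
$C^{-N}$. We deduce both estimates from one short lemma about the powers
of a line bundle.
\end{abstract}

\maketitle

Milnor and Thurston \cite{MT} showed that a triangulation of the domain
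limits the degree of a map to a hyperbolic manifold. Thirty years later,
Guth \cite{Gu} found that it also limits the Hopf invariant of the map
and the injectivity radius of the target. This paper gives a simpler
proof of his two theorems.

Throughout, $M$ is a closed oriented 3-manifold with a triangulation
that has at most $N$ tetrahedra.

\begin{introtheorem} (Guth) Every map $f$ from $M$ to a closed oriented
surface of genus 2 whose Hopf invariant is defined satisfies
$|\Hopf(f)| < C^N$.
\end{introtheorem}

\begin{introtheorem} (Guth) If $M$ maps with non-zero degree to a closed
oriented hyperbolic 3-manifold $X$, then the injectivity radius of $X$
is at least $C^{-N}$.
\end{introtheorem}

Examples in \cite{Gu} show that neither estimate can be made
sub-exponential. Theorem 2 is an effective form of Soma's theorem
\cite{S} that only finitely many $X$ can occur for a given $M$.

Let us recall the earlier arguments. For Theorem 1, Guth deforms a fiber
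of the map into the 1-skeleton and fills it using determinant estimates.
For Theorem 2, he shows that a short geodesic forces one of four
quantities to be large: the volume, the torsion in $H_1$, the genus
needed to span $H_2$, or a Riemannian invariant called the Hopf size,
which he detects with families of linked tubes. He then treats each of
the four cases separately.

Another approach to short geodesics begins with White \cite{W} and Agol
and Liu \cite{AL}, who bound the diameter of $X$ in terms of a
presentation of its fundamental group. They cut the part of a
straightened 2-complex that lies in a Margulis tube into handles, and
estimate the homology of the resulting complex. Liu \cite{L} adapts this
method to maps of non-zero degree by means of Poincar\'e--Lefschetz
duality. We use the same two features of a deep tube as these authors
do: its meridian disk is large, and its boundary has no short essential
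loops.

Our proof has no case analysis, handle decomposition, deformation of
cycles or determinant estimate. Take a line bundle $L$ on $M$ with small
curvature. By the pigeonhole principle, a fraction $144^{-N}$ of its
powers have nearly trivial parallel transport along every edge. For such
a power, as long as its curvature is still small, averaging over the
vertices gives a nowhere zero section whose derivative we can estimate.
Theorem 1 follows by applying this to a trivial bundle. For Theorem 2 we
apply it to the bundle dual to the short geodesic. Each section then
gives a different homology class of length at most $25N$ on the boundary
of the tube, and there are at most $CN^2$ such classes.

The ingredients are classical. The pigeonhole step is Dirichlet's
argument for simultaneous approximation. Trivializing a bundle over each
simplex by radial parallel transport is standard in the theory of almost
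flat bundles; see \cite{G2} and \cite{H}. Bounding a Hopf invariant by
finding a small primitive is Gromov's method \cite[Chapter 7]{G3}, and
the bounded primitives that we use in hyperbolic space appear in
\cite{G1}. What we add is the idea of counting the powers of a bundle
that have good sections.

Section 1 collects standard facts. Section 2 contains the main lemma and
the proof of Theorem 1, and Section 3 contains the proof of Theorem 2.

Notation: $\|\eta\|$ is the supremum of the pointwise norm of a form
$\eta$. The letters $C$ and $c$ stand for positive universal constants,
not always the same ones.

\section{Background}

We take the triangulation of $M$ to be simplicial. (A more general
gluing of tetrahedra becomes simplicial after two barycentric
subdivisions, which only affects $C$.) Each edge lies in at least three
tetrahedra, so there are at most $2N$ edges. Forms, connections and
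sections on $M$ are understood to be smooth on each closed simplex and
compatible along faces. The theorems of Stokes and de Rham hold for such
forms \cite[Chapter 2]{D}.

We begin with Thurston's straightening. Let $X$ be a closed hyperbolic
manifold of dimension $n = 2$ or $3$, and let $f : M \to X$ be
continuous. On a tetrahedron, lift $f$ to the hyperboloid model of
$\mathbb{H}^n$, and let $p_v$ be the image of the vertex $v$. Send the
point with barycentric coordinates $x_v$ to $\sum x_v p_v$, rescaled to
lie on the hyperboloid. These maps descend to a \emph{straight} map
$F : M \to X$, which is homotopic to $f$ along geodesics.

The lift of $F$ is projective in the Klein model. So it takes each
affine simplex inside a tetrahedron either diffeomorphically to a
geodesic simplex or into a geodesic subspace of smaller dimension.
Geodesic triangles have area less than $\pi$, and geodesic tetrahedra
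have volume less than 2 \cite[Chapter C]{BP}. Hence, for any affine
triangle $\tau$ in a tetrahedron $\Delta$ of $M$, and for any 2-form
$\eta$ and 3-form $\Omega$ on $X$,
\begin{equation}\label{straight}
\int_\tau |F^*\eta| \le \pi \|\eta\|, \qquad
\int_\Delta |F^*\Omega| \le 2 \|\Omega\|.
\end{equation}

Our second topic is the Hopf invariant. Suppose that $X$ is an oriented
surface with area form $\omega$ and area $A$. The Hopf invariant is
defined when $f^*[\omega] = 0$ in $H^2(M, \mathbb{R})$. In that case a
generic fiber $y = F^{-1}(p)$ bounds a real 2-chain $z$, and $\Hopf(f)$
is the degree of $F : (z, \partial z) \to (X, p)$. This number depends
only on the homotopy class of $f$. If $\alpha$ is any 1-form with
$d\alpha = F^*\omega$, then
$\int_y \alpha = \int_z F^*\omega = A \Hopf(f)$. Integrating over $p$
gives Whitehead's formula \cite{Wh}:
\begin{equation}\label{whitehead}
\int_M \alpha \wedge F^*\omega = A^2 \Hopf(f).
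\end{equation}

By a line bundle we always mean a Hermitian line bundle $L$ with a
unitary connection $\nabla$. A local unit section $s$ has a real
\emph{connection form} $\beta$, defined by $\nabla s = i\beta s$. The
\emph{curvature} $d\beta$ does not depend on $s$. Parallel transport
around a triangle rotates the fiber by the integral of the curvature, up
to sign. The curvature of the tensor power $L^q$ is $q$ times that
of $L$.

Finally, we need the description of the thin part of a hyperbolic
3-manifold.

\begin{margulis} (\cite[Chapter D]{BP}) There is a universal constant
$0 < \mu < 1$ with the following property. In a closed oriented
hyperbolic 3-manifold $X$, each primitive closed geodesic $\gamma$ of
length $\ell < \mu$ is the core of an embedded closed tube $V$, of some
radius $R > 0$, such that every loop in $\partial V$ which is
non-contractible in $X$ has length at least $\mu$.
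\end{margulis}

In cylindrical coordinates, the metric on $V$ is
$$dr^2 + \sinh^2 r \, d\theta^2 + \cosh^2 r \, dt^2,
\qquad 0 \le r \le R, \quad \theta \in \mathbb{R}/2\pi\mathbb{Z},$$
and $(r, \theta, t)$ is identified with $(r, \theta + \theta_0, t + \ell)$
for some angle $\theta_0$. The form $dt$ is well defined on $V$, and
$d\theta$ is well defined on $V - \gamma$.

It is well known that short geodesics have wide tubes:
\begin{equation}\label{wide}
\mu \le 9 \sqrt{\ell} \, \cosh R.
\end{equation}
Indeed, let $m = \lceil \ell^{-1/2} \rceil$, and choose $1 \le k \le m$
with $k\theta_0$ within $2\pi/m$ of $2\pi\mathbb{Z}$. Then $\gamma^k$ is
homotopic to a loop in $\partial V$ of length at most
$(m\ell + 2\pi/m)\cosh R \le (2 + 2\pi)\sqrt{\ell}\,\cosh R$.

\section{Sections of line bundles and the Hopf invariant}

Here is Theorem 1 with an explicit constant.

\begin{theorem} Let $X$ be a closed oriented surface of genus at least
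2. If the Hopf invariant of $f : M \to X$ is defined, then
$|\Hopf(f)| < N \cdot 144^N$.
\end{theorem}

Both of our theorems come from the following lemma.

\begin{seclemma} Let $F$ be a straight map from $M$ to a closed
hyperbolic manifold $X$ of dimension 2 or 3. Let $\omega$ be a closed
2-form on $X$, and let $L$ be a line bundle on $M$ with curvature
$F^*\omega$. Suppose that $Q > 0$ and $Q\|\omega\| \le 1/6$.

Then there are more than $Q/144^N$ integers $q \in [0, Q]$ for which
$L^q$ has a unit section whose connection form $\beta$ satisfies
\begin{equation}\label{main}
\Big| \int_M \beta \wedge F^*\eta \, \Big| \le 26 N \|\eta\|
\quad \textrm{for every 2-form $\eta$ on $X$.}
\end{equation}
\end{seclemma}

We first explain how the lemma gives the theorem.

\begin{proof}[Proof of Theorem 1] Give $X$ a hyperbolic metric, with
area form $\omega$ and area $A \ge 4\pi$. Straighten $f$ to $F$, and
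write $F^*\omega = d\alpha$. Put $Q = 144^N$ and $\lambda = 1/(6Q)$. The
trivial bundle with connection $d + i\lambda\alpha$ has curvature
$F^*(\lambda\omega)$. The lemma provides more than one value of $q$, so
we can take $q \ge 1$. Then $\beta/(q\lambda)$ is a primitive of
$F^*\omega$. By \eqref{whitehead} and \eqref{main},
$$A^2 |\Hopf(f)| \le \frac{26N}{q\lambda} \le 156 N \cdot 144^N,$$
and $A^2 \ge 16\pi^2 > 156$.
\end{proof}

\begin{proof}[Proof of the Section Lemma]
Step 1. (Choosing $q$.) Pick a unit vector $e_v$ in the fiber of $L$
over each vertex $v$, and orient the edges. Parallel transport along the
edge $vw$ takes $e_v$ to $\zeta_{vw} e_w$ for some unit complex number
$\zeta_{vw}$. In $L^q$ it takes $e_v^q$ to $\zeta_{vw}^q e_w^q$.

Cut the unit circle into 12 equal arcs. Sort the integers $q \in [0, Q]$
into classes by recording, for each edge, the arc that contains
$\zeta_{vw}^q$. There are more than $Q$ integers and at most
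$12^{2N} = 144^N$ classes, so some class has more than $Q/144^N$
members. Subtract its smallest member from each of its members. We get
more than $Q/144^N$ integers $q \in [0, Q]$ such that
$|\arg \zeta_{vw}^q| \le \pi/6$ on every edge. Fix any one of them.

Step 2. (Building the section.) Let $x$ be a point of a tetrahedron
$\Delta$, with barycentric coordinates $x_v$. For each vertex $v$ of
$\Delta$, let $s_v(x)$ be the parallel transport of $e_v^q$ along the
segment from $v$ to $x$. Set
$$s = \sum_v x_v s_v.$$
On a face of $\Delta$ this formula involves only that face, so $s$ is a
section of $L^q$ over all of $M$.

The angle between $s_v(x)$ and $s_w(x)$ is at most $|\arg \zeta_{vw}^q|$
plus the angle of the rotation given by parallel transport around the
triangle $vwx$. By \eqref{straight}, the second angle is at most
$\pi q \|\omega\| \le \pi/6$. So any two of the unit vectors $s_v(x)$
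make an angle of at most $\pi/3$. Projecting $s(x)$ onto one of them, we
see that $|s| \ge 1/2$.

Step 3. (Estimating the connection form.) Let $\alpha_v$ be the
connection form of $s_v$ on $\Delta$. The connection form of the unit
section $s/|s|$ is
$$\beta = \operatorname{Im} \frac{\nabla s}{s}
= \operatorname{Im} \sum_v \frac{s_v}{s} \, (dx_v + i x_v \alpha_v).$$
Since $|s_v/s| \le 2$, we have the pointwise bound
\begin{equation}\label{pointwise}
|\beta \wedge F^*\eta| \le 2 \sum_v |dx_v \wedge F^*\eta|
+ 2 \sum_v x_v \, |\alpha_v \wedge F^*\eta|.
\end{equation}
The level sets of $x_v : \Delta \to [0,1]$ are affine triangles. So
Fubini's theorem and \eqref{straight} give
$\int_\Delta |dx_v \wedge F^*\eta| \le \pi\|\eta\|$.

To handle $\alpha_v$, lift $F$ to $\tilde F : \Delta \to \mathbb{H}^n$,
and lift $\omega$ as well. Let $a$ be the primitive of $q\omega$ given
by the Poincar\'e lemma in geodesic polar coordinates around
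$\tilde F(v)$. It vanishes in the radial direction, and at distance $r$
from the center it satisfies
$$|a| \le q\|\omega\| \int_0^r \frac{\sinh u}{\sinh r} \, du \le \frac16.$$
The form $\alpha_v - \tilde F^* a$ is closed on $\Delta$ and vanishes
along every segment from $v$, so it is the differential of a constant
function. Thus $\alpha_v = \tilde F^* a$. It follows that
$\alpha_v \wedge F^*\eta = 0$ if $n = 2$, and that
$|\alpha_v \wedge F^*\eta| \le \frac16 \|\eta\| \, |F^* \mathrm{vol}_X|$
if $n = 3$.

Now integrate \eqref{pointwise}, using $\sum x_v = 1$ and
\eqref{straight}:
$$\int_\Delta |\beta \wedge F^*\eta|
\le \Big( 8\pi + \frac23 \Big) \|\eta\| \le 26 \|\eta\|.$$
Summing over the tetrahedra gives \eqref{main}.
\end{proof}

\section{The proof of Theorem 2}

Again we state the result in a more explicit form.

\begin{theorem} Suppose that $f : M \to X$ has non-zero degree, where
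$X$ is a closed oriented hyperbolic 3-manifold. Then the injectivity
radius of $X$ is at least $c N^{-4} \, 144^{-2N}$.
\end{theorem}

The plan is as follows. The line bundle dual to a short geodesic has
total curvature $2\pi$ across a meridian disk of the Margulis tube. This
disk has area about $e^R$, so we can spread the curvature out until it
has size about $e^{-R}$. The Section Lemma then gives about $e^R/144^N$
powers with good sections. Near the boundary of the tube these sections
are circle-valued functions, and we tell them apart by how they wind.

\begin{proof} Let $\gamma$ be a shortest closed geodesic. Its length
$\ell$ is twice the injectivity radius. We may assume that $\ell < \mu$,
so $\gamma$ has a Margulis tube $V$ of radius $R$. By \eqref{wide}, it
is enough to show that $e^R \le C N^2 \, 144^N$. In particular we may
assume that $R \ge 3$. Straighten $f$ to $F$.

Choose smooth cutoff functions $\rho(r)$ and $\chi(r)$ with
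$|\rho'|, |\chi'| \le 2$. The function $\rho$ is $0$ for $r \le R-2$ and
$1$ for $r \ge R-1$. The function $\chi$ is $1$ on a neighborhood of
$[0, R-1]$ and $0$ near $R$, and we extend it by zero to $X$.

Step 1. (The bundle.) Give the trivial bundle over $V$ the connection
$$\nabla = d + i \Big( \rho(r) \, d\theta - \frac{\theta_0}{\ell} \, dt \Big).$$
The angle $\psi = \theta - \theta_0 t/\ell$ is well defined modulo
$2\pi$ on $V - \gamma$, and the unit section $e^{-i\psi}$ is parallel
where $r \ge R-1$. Use this section to glue our bundle to the trivial
flat bundle over the rest of $X$. The result is a line bundle on $X$
with curvature
$$\omega = \rho'(r) \, dr \wedge d\theta, \qquad
\|\omega\| \le 2/\sinh(R-2).$$
Let $L$ be its pullback by $F$, and apply the Section Lemma with
$Q = \sinh(R-2)/12$. We get more than $Q/144^N$ integers $q$, each with
a unit section of $L^q$ whose connection form $\beta_q$ obeys
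\eqref{main}.

Step 2. (A lattice vector for each $q$.) The torus $T = \partial V$ is
flat, so $H_1(T, \mathbb{R})$ is a Euclidean plane. Its dual is the
space of linear combinations $\xi$ of $d\theta$ and $dt$ with constant
coefficients, with the norm $|\xi|$ measured on $T$. Define
$y_q \in H_1(T, \mathbb{R})$ by
$$\langle \xi, y_q \rangle
= \frac{1}{2\pi} \int_M \beta_q \wedge F^*(d\chi \wedge \xi).$$
We check three properties of these vectors.

First, $y_q$ has length at most $25N$. The form $d\chi$ is supported in
the collar $K = \{R-1 < r < R\}$. Since $R \ge 3$, the pointwise norm of
$\xi$ on $K$ is at most $3|\xi|$. So
$\|d\chi \wedge \xi\| \le 6|\xi|$, and \eqref{main} gives
$|y_q| \le 156N/(2\pi) < 25N$.

Second, $y_q$ lies in $H_1(T, \mathbb{Z})$. Over $F^{-1}(K)$ the bundle
$L^q$ has a parallel unit section. Our section is $e^{2\pi i u}$ times
this one, for some map $u : F^{-1}(K) \to \mathbb{R}/\mathbb{Z}$, and so
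$\beta_q = 2\pi \, du$ there. If $\xi$ has integer periods, then
$\xi = dh$ for some map $h : K \to \mathbb{R}/\mathbb{Z}$. Since
$\int \chi'(r) \, dr = -1$, the number $\langle \xi, y_q \rangle$ is, up
to sign, the degree of the proper map
$$(u, \, r \circ F, \, h \circ F) : F^{-1}(K) \to
\mathbb{R}/\mathbb{Z} \times (R-1, R) \times \mathbb{R}/\mathbb{Z}.$$
Hence it is an integer.

Third, the vectors $y_q$ are distinct. The form $\chi \, dt$ is smooth
on all of $X$, and $d\beta_q = q F^*\omega$. By Stokes' theorem,
$$\langle dt, y_q \rangle
= \frac{1}{2\pi} \int_M d\beta_q \wedge F^*(\chi \, dt)
= \frac{q \deg f}{2\pi} \int_V \rho'(r) \, dr \wedge d\theta \wedge dt
= \pm \, q \, \ell \deg f.$$
The sign does not depend on $q$, and $\deg f \ne 0$, so $y_q$
determines $q$.

Step 3. (Counting.) An essential loop in $T$ is either homotopic in $V$
to a non-zero power of $\gamma$, or homotopic in $T$ to a non-zero
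multiple of the meridian. In the first case its length is at least
$\mu$, and in the second it is at least $2\pi \sinh R > \mu$. So the
points of $H_1(T, \mathbb{Z})$ are at least $\mu$ apart. The open disks
of radius $\mu/2$ around the $y_q$ are therefore disjoint, and they lie
in a disk of radius $25N + \mu/2$. Comparing areas, we get
$$\frac{\sinh(R-2)}{12 \cdot 144^N} = \frac{Q}{144^N}
< \Big( 1 + \frac{50N}{\mu} \Big)^2.$$
This is the required bound on $R$.
\end{proof}

Soma's theorem now follows in the same way as in \cite{Gu}.

\begin{cor} (Soma, \cite{S}) Only finitely many closed oriented
hyperbolic 3-manifolds $X$ receive a map of non-zero degree from $M$.
\end{cor}

\begin{proof} By \eqref{straight}, such an $X$ has volume at most $2N$,
and Theorem 2 bounds its injectivity radius from below. Together these
also bound its diameter, so Cheeger's finiteness theorem \cite{C}
applies.
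\end{proof}

\end{document}
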